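\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Volume-preserving dyadic models]{Volume-preserving dyadic models of turbulence: the global attractor and anomalous dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The known proofs of Kolmogorov's laws for the dyadic model use a cone of positive solutions, on which the flow contracts phase volume. The Euler nonlinearity preserves phase volume. We prove Kolmogorov's laws for all solutions of deterministic quadratic cascade models that share this property. For the complex dyadic model with three-dimensional scaling, which is Hamiltonian, one fixed point attracts the whole energy space exponentially, uniformly in the viscosity. Its inviscid limits obey the $5/3$ law at almost every instant.

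We also prove the zeroth law of turbulence and sharp Onsager-critical bounds for an open set of energy-conserving nonlinearities with any number of modes per shell and a large shell ratio. With high probability this set contains a volume-preserving random coupling model on the full phase space of the three-dimensional Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

A basic unsolved problem of turbulence theory is to derive the laws of Kolmogorov \cite{K} and Onsager \cite{Ons} from the equations
\begin{equation}\label{NS}
\partial_t v+(v\cdot\nabla)v+\nabla p=\nu\Delta v+f,\qquad \nabla\cdot v=0 .
\end{equation}
For a fixed large-scale force, the energy is expected to remain bounded as $\nu\to0$, and the mean dissipation rate to remain positive (the zeroth law). The energy spectrum should be close to $|k|^{-5/3}$. Yet the inviscid equations are reversible, and their Galerkin truncations preserve phase volume \cite{Lee}, so these truncations have no attractor.

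Cheskidov, Friedlander and Pavlovi\'c \cite{CFP1,CFP2} obtained the expected picture for the dyadic model of \cite{DN,KP},
\begin{equation}\label{real}
\frac{da_j}{dt}=\lambda^{j-1}a_{j-1}^2-\lambda^ja_ja_{j+1}+f_j,\qquad a_j\in\mathbb R,
\end{equation}
where $\lambda=2^{5/2}$, $a_{-1}=0$, and the force acts on $a_0$. They showed that for nonnegative data:
\begin{enumerate}
\item[(a)] solutions leave the Onsager-critical Sobolev space and dissipate energy;
\item[(b)] a fixed point with Kolmogorov's spectrum attracts all solutions exponentially.
\end{enumerate}
Later work treated vanishing viscosity \cite{CF}, free decay \cite{BFM2}, regularity \cite{BMR,CZ,Z} and random forcing \cite{FGV}; see the survey \cite{CDF}. These results rest on the fact that a positive amplitude stays positive and can only receive energy from below. Real solutions with negative components were studied in \cite{BM} by showing that they become positive. On the positive cone the vector field \eqref{real} has negative divergence. Thus the model has the direction of the cascade built in, which \eqref{NS} does not.

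Much less is known without positivity. Blow-up was proved for a perturbation of \eqref{real} in \cite{JL}. For the volume-preserving GOY and Sabra models, whose basic theory is in \cite{CLT}, Kim \cite{Kim} recently proved blow-up for an open set of data. These theorems do not describe the motion after blow-up. For \eqref{NS} itself, anomalous dissipation is known for specially constructed forces and solutions; see for instance \cite{BD}. Results on general solutions are available for linear chains \cite{MSV}, and for the Burgers equation \cite{BK}, which has a maximum principle and the spectrum $|k|^{-2}$. We know of no deterministic, quadratic, volume-preserving shell model in the literature for which the zeroth law has been proved for all solutions.

In this paper we give two families of such models. The first contains the complex dyadic model
\begin{equation}\label{complex}
\frac{da_j}{dt}+\nu4^ja_j=\lambda^{j-1}a_{j-1}^2-\lambda^j\bar a_ja_{j+1}+f_j,\qquad a_j\in\mathbb C .
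\end{equation}
For $\nu=0$ this system is Hamiltonian: $\dot a_j=i\,2^{j+1}\partial\mathcal H/\partial\bar a_j$, where
\begin{equation}\label{ham}
\mathcal H=\im(f_0\bar a_0)+\sum_{j\ge1}2^{-j}\lambda^{j-1}\im(a_{j-1}^2\bar a_j).
\end{equation}
It is known in physics as the doubling model. It is studied in \cite{FKV} at the scaling $\lambda=1$, where the Kolmogorov solution is reported to be unstable. The second family has vector-valued shells of arbitrary dimension and allows interactions among all triples of shells. With inviscid solutions understood as limits of viscous ones, we prove:
\begin{enumerate}
\item For $\lambda=2^{5/2}$ and every $\nu\ge0$, the system \eqref{complex} has a fixed point $\hat a^\nu$ such that all solutions, with arbitrary complex data of finite energy, satisfy
\[
|a(t)-\hat a^\nu|\le Ct^{-1}e^{-c|f|^{1/2}t}
\]
with absolute constants (Theorem~\ref{t:attr}). For $\lambda<2$ no bounded set attracts all inviscid solutions (Theorem~\ref{t:fail}).
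\item For $\lambda=2^{5/2}$ and $\nu=0$, the limit of $\lambda^{2j/3}|a_j(t)|^2$ as $j\to\infty$ exists at almost every time. It equals $2^{5/9}\epsilon(t)^{2/3}$, where $\epsilon(t)$ is the instantaneous rate of anomalous dissipation (Theorem~\ref{t:inst}).
\item For an open set of energy-conserving nonlinearities with large $\lambda$, all solutions enter a ball that does not depend on $\nu$. They dissipate at a mean rate comparable to $|f|^{3/2}$, and their third moments have Kolmogorov's scaling throughout the inertial range (Theorem~\ref{t:main}). Every nontrivial regular inviscid solution blows up (Corollary~\ref{c:blow}).
\item With high probability, this set contains the equation obtained from \eqref{NS} on $\mathbb T^3$ by replacing the nonlinearity with a volume-preserving one whose coefficients are Gaussian and constant in time (Theorem~\ref{t:random}).
\end{enumerate}

The proofs of (1) and (2) use a Lyapunov function. It is a sum of duality gaps, each measuring how far a shell is from its steady response to the preceding shell. The weights $2^{-j}$ in this sum occur in \eqref{ham}, and in quadratic estimates for positive solutions of \eqref{real} in \cite{BFM1,BMR,Z}. The cancellation behind it resembles the Brayton--Moser structure of nonlinear circuits \cite{BrM}. The proof of (3) uses an inequality of Morawetz type, whose multiplier depends on the energy stored at smaller scales.

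\subsection*{Notation}
In Sections \ref{s:fix} and \ref{s:attr}, $c$ and $C$ are positive absolute constants. In Section~\ref{s:gen}, $C$ depends only on the parameters $\sigma,K$ of Definition~\ref{d:coer}, while $c_*$ and $C_*$ may also depend on $\lambda$ and $\gamma$. No constant depends on the dimensions of the shells.

\section{Functional setting}

Let $H_0,H_1,\dots$ be finite-dimensional real Euclidean spaces. Let $H$ be their orthogonal sum, with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. We write $a_{\ge j}$ for the projection of $a\in H$ onto the shells of index at least $j$. Given bilinear maps $B_j:H_j\times H_j\to H_{j+1}$, put $B_j(u)=B_j(u,u)$ and define operators $S_j(w)$ on $H_j$ by
\[
(S_j(w)u,v)=(B_j(u,v),w),\qquad w\in H_{j+1}.
\]
We study the system
\begin{equation}\label{sys}
\frac{da_j}{dt}+\nu A_ja_j=\lambda^{j-1}B_{j-1}(a_{j-1})-\lambda^jS_j(a_{j+1})a_j+R_j(a)+f_j .
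\end{equation}
The first term on the right is absent for $j=0$. The force $f=f_0\in H_0$ is constant, and $f_j=0$ for $j>0$. Each $A_j$ is symmetric with spectrum in $[\gamma^j,\gamma^{j+1}]$, where $\gamma>1$. We set
\[
\|a\|_s^2=\sum_j\gamma^{sj}|a_j|^2,\qquad D_j=\nu\sum_{n\ge j}(A_na_n,a_n),\qquad D=D_0 .
\]
The remaining interactions are $R_j(a)=\sum_{l,m}R_{jlm}(a_l,a_m)$, with bilinear maps $R_{jlm}:H_l\times H_m\to H_j$. We assume that $\sum_j(R_j(a),a_j)=0$ for finitely supported $a$, and that, with $n=\min(j,l,m)$,
\begin{equation}\label{R}
\|R_{jlm}\|\le
\begin{cases}
K\lambda^{n-1},& j+l+m\le 3n+1,\\
K\lambda^{n},&\text{otherwise}.
\end{cases}
\end{equation}
When $\nu=0$ and $R=0$, all Galerkin truncations of \eqref{sys} preserve volume provided the operators $S_j(w)$ are traceless.

\begin{defn}
The model is \emph{spherical} if $\lambda=2^{5/2}$, $\gamma=4$, $A_j=4^j$, $R=0$, and each $B_j$ is symmetric with $|B_j(u)|=|u|^2$.
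\end{defn}

For a spherical model, differentiation of $|B_j(u)|^2=|u|^4$ and polarization give
\begin{equation}\label{sph}
S_j(B_j(u))u=|u|^2u,\qquad |B_j(u,v)|\le|u||v|.
\end{equation}

\begin{defn}\label{d:coer}
Let $0\le\sigma<1\le K$. The model is \emph{coercive} if $\gamma\ge\lambda$, if \eqref{R} holds, and if
\begin{equation}\label{coer}
\|B_j\|\le K,\qquad |B_j(u)|\ge|u|^2,\qquad |B_j(u,v)|\le\sigma|u||v|\ \text{ for }u\perp v .
\end{equation}
\end{defn}

The model \eqref{complex} with $\lambda=2^{5/2}$ is spherical, with $B_j(u,v)=uv$ and the traceless operators $S_j(w)u=\bar uw$. For another example let $N_j=\dim H_j$ and
\begin{equation}\label{T}
T_j(u,v)=\tfrac12(u\otimes v+v\otimes u)-N_j^{-1}(u,v)I .
\end{equation}
For orthonormal $u,v$ the Hilbert--Schmidt norms are
\begin{equation}\label{Tnorm}
|T_j(u,u)|^2=1-N_j^{-1},\qquad |T_j(u,v)|^2=\tfrac12 .
\end{equation}
Take $N_0\ge3$, let $H_{j+1}$ be the space of traceless symmetric operators on $H_j$, and put $B_j=(1-N_j^{-1})^{-1/2}T_j$. These couplings preserve volume and are admissible in both definitions, with $\sigma=\sqrt3/2$.

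Give energy-conserving quadratic nonlinearities $\mathcal N$ the norm
\[
\sup_{j,l,m}\lambda^{-\min(j,l,m)}\|\mathcal N_{jlm}\| .
\]
By \eqref{R}, the ball of radius $K/\lambda$ around a coercive model with $R=0$ consists of coercive models. In particular the coercive class has nonempty interior.

We will work in variables in which Kolmogorov's spectrum is flat:
\[
\mu=\lambda^{2/3},\quad \omega_j=\lambda^{-2/9}\mu^j,\quad u_j=\omega_j^{1/2}a_j,\quad r_j=|u_j|,\quad g=\omega_0^{-1/2}f .
\]
We adopt the conventions $B_{-1}(u_{-1})=g$ and $r_{-1}=|g|^{1/2}$. With $\rho_j=\omega_j^{-1/2}R_j(a)$, the system becomes
\begin{equation}\label{usys}
\dot u_j=\omega_j\big[B_{j-1}(u_{j-1})-S_j(u_{j+1})u_j+\rho_j\big]-\nu A_ju_j,\qquad j\ge0 .
\end{equation}
The energy balance of the shells $0,\dots,j$ reads
\begin{equation}\label{bal}
\frac12\ddt\sum_{n\le j}|a_n|^2=(f,a)-P_j-\pi_j-\nu\sum_{n\le j}(A_na_n,a_n),
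\end{equation}
where the fluxes are $P_j=(B_j(u_j),u_{j+1})$ and $\pi_j=-\sum_{n\le j}(\rho_n,u_n)$. Neither flux has a sign.

\section{Weak solutions}

\begin{defn}
A \emph{weak solution} is a locally bounded function $a:[0,\infty)\to H$ whose components are locally absolutely continuous and satisfy \eqref{sys} almost everywhere. If $R\ne0$ we also require $\sum_j|a_j|\in L^2_{\rm loc}$. For $\nu>0$, a weak solution is a \emph{Leray--Hopf solution} if
\begin{equation}\label{ei}
|a(t)|^2+2\int_s^tD\,d\tau\le|a(s)|^2+2\int_s^t(f,a)\,d\tau
\end{equation}
holds for $s=0$ and almost every $s>0$, and for all $t\ge s$. A \emph{vanishing viscosity solution} is a limit of Leray--Hopf solutions with $\nu\to0$ and bounded initial data, where each component converges locally uniformly in time.
\end{defn}

The \emph{truncated system} of order $N$ consists of the equations with $j\le N$, where $a_j=0$ for $j>N$. For a spherical model we add the damping $-\omega_Nr_Nu_N$ to the last equation in \eqref{usys}. Absorbing truncations of this kind are used in \cite{BMR,CZ}.

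\begin{thm}[Global existence]\label{t:exist}
Let $\nu>0$ and $a^0\in H$. Every sequence of solutions of the truncated systems, with $N\to\infty$ and the projections of $a^0$ as data, has a subsequence that converges componentwise, locally uniformly in time, to a Leray--Hopf solution with $a(0)=a^0$.
\end{thm}

\begin{proof}
The truncated solutions satisfy \eqref{ei} for all $s\le t$. So they are global, and $|a|$ and $\|a\|_1$ are bounded in $L^\infty_{\rm loc}$ and $L^2_{\rm loc}$ respectively, uniformly in $N$. Since
\[
|R_j(a)|\le K\lambda^j\Big(\sum_l|a_l|\Big)^2\le C(\gamma)K\lambda^j|a|\,\|a\|_1,
\]
each $\dot a_j$ is bounded in $L^2_{\rm loc}$. The Arzel\`a--Ascoli theorem gives a convergent subsequence. The bound on $\|a\|_1$ makes $\sum_{l>n}|a_l|$ uniformly small in $L^2_{\rm loc}$ for large $n$. Hence we may pass to the limit in the equations, and a further subsequence converges in $H$ at $s=0$ and at almost every $s$. Fatou's lemma gives \eqref{ei}.
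\end{proof}

If $R=0$, the energy bound alone controls each $\dot a_j$ as $\nu\to0$. So vanishing viscosity solutions exist for all data, and they are weak solutions with $\nu=0$. For coercive models with large $\lambda$ this is shown in Theorem~\ref{t:inviscid}.

\begin{lem}[Weak--strong uniqueness]\label{l:ws}
Let $a$ and $b$ be Leray--Hopf solutions of a spherical model with $a(0)=b(0)$. If $M(t)=\sup_j2^j|b_j(t)|$ belongs to $L^4_{\rm loc}([0,\infty))$, then $a=b$.
\end{lem}

\begin{proof}
Sum the equations for $(a_j,b_j)$. Each cubic term contains a factor $b$, and $\lambda^j|b_j|\le 2^{3j/2}M$. Since $\|a\|_{3/4}^2\le|a|^{1/2}\|a\|_1^{3/2}$, and likewise for $b$, the series converge absolutely in $L^1_{\rm loc}$. With $w=a-b$, the cubic terms add up to
\[
\sum_j\lambda^j\big[(B_j(w_j),b_{j+1})-(B_j(w_j,b_j),w_{j+1})\big].
\]
Combining this with \eqref{ei} for $a$ and $b$, we get
\[
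|w(t)|^2+2\nu\int_0^t\|w\|_1^2\le C\int_0^tM|w|^{1/2}\|w\|_1^{3/2}.
\]
By Young's inequality $|w(t)|^2\le C\nu^{-3}\int_0^tM^4|w|^2$, so $w=0$.
\end{proof}

\section{Fixed point}\label{s:fix}

In this section the model is spherical, and we work with the truncated system of order $N$. All estimates are uniform in $N$. Put
\[
\kappa_j=\nu4^j/\omega_j=2^{j/3}\kappa_0,\qquad \theta=\mu/2=2^{2/3}.
\]

We first compute the steady response of the shells $j,\dots,N$ to a constant input. Define functions on $[0,\infty)$ by downward induction. Let $m_N(r)=r+\kappa_N$. Given $m_j$, let $p_j(q)$ be the solution $p\ge0$ of $p\,m_j(p)=q^2$, and let $m_{j-1}(r)=p_j(r)+\kappa_{j-1}$. The next lemma is a version of the monotonicity of the viscous fixed point in \cite{CF}.

\begin{lem}\label{l:resp}
The functions $m_j$ and $p_j$ are continuous, increasing, and smooth on $(0,\infty)$. They satisfy
\begin{equation}\label{resp}
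r+\tfrac13\kappa_j\le m_j(r)\le r+\kappa_j,\qquad q-\tfrac12\kappa_j\le p_j(q)\le q\le m_j(p_j(q)).
\end{equation}
\end{lem}

\begin{proof}
Suppose the claims about $m_j$ hold, as they do for $j=N$. Then $p=p_j(q)$ is well defined and has the stated regularity. We have $p^2\le q^2\le p(p+\kappa_j)\le(p+\kappa_j/2)^2$ and $q^2\le m_j(p)^2$, which gives the bounds for $p_j$. The bounds for $m_{j-1}$ follow, because $\kappa_{j-1}-\kappa_j/2=(1-2^{-2/3})\kappa_{j-1}\ge\kappa_{j-1}/3$.
\end{proof}

On $H_j$ define
\[
\Phi_j(u)=\int_0^{|u|}s\,m_j(s)\,ds,\qquad J_j(u)=\nabla\Phi_j(u)=m_j(|u|)u .
\]
The function $\Phi_j$ is strictly convex and $J_j$ is a homeomorphism. So the Legendre transform $\Phi_j^*$ is $C^1$, with gradient $J_j^{-1}$. For $0\le j\le N$ let
\[
Q_j=J_j^{-1}\big(B_{j-1}(u_{j-1})\big),\qquad W_j=u_j-Q_j,\qquad X_j=J_j(u_j)-J_j(Q_j).
\]
The vector $Q_j$ has length $p_j(r_{j-1})$ and points in the direction of $B_{j-1}(u_{j-1})$. By \eqref{sph}, $S_j(Q_{j+1})u_j=p_{j+1}(r_j)u_j$. Hence the truncated system takes the form
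\begin{equation}\label{XY}
\dot u_j=-\omega_j(X_j+Y_j),\qquad Y_j=S_j(W_{j+1})u_j\quad(j<N),\qquad Y_N=0 .
\end{equation}
The conditions $W_0=\dots=W_N=0$ determine recursively a fixed point $\hat u$. We denote it by $\hat a^{\nu,N}$ in the original variables. The directions of the $\hat u_j$ do not depend on $\nu$ or $N$, and \eqref{resp} gives
\begin{equation}\label{fp}
|g|^{1/2}-\tfrac12(\kappa_0+\dots+\kappa_j)\le|\hat u_j|\le|g|^{1/2}.
\end{equation}

Now introduce the duality gaps
\begin{align*}
\Gamma_j&=\Phi_j(u_j)+\Phi_j^*\big(B_{j-1}(u_{j-1})\big)-\big(B_{j-1}(u_{j-1}),u_j\big)\\
&=\Phi_j(u_j)-\Phi_j(Q_j)-(J_j(Q_j),W_j),
\end{align*}
and set
\[
F=\sum_{j=0}^N2^{-j}\Gamma_j,\qquad Z=\sum_{j=0}^N\theta^j|X_j|^2 .
\]

\begin{lem}\label{l:gap}
Let $\beta=(1+\sqrt2)/2$. Then
\begin{equation}\label{key}
r_{j-1}|W_j|\le\beta|X_j|,
\end{equation}
and
\begin{equation}\label{gap}
\tfrac16|W_j|^3\le\Gamma_j\le\sqrt2\,|X_j|^{3/2},\qquad (r_{j-1}+\kappa_j)\Gamma_j\le6|X_j|^2 .
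\end{equation}
\end{lem}

\begin{proof}
We drop the index $j$ and write $q=r_{j-1}$, $p=|Q|$, $r=|u|$ and $x^2=r\,m(r)$, $x\ge0$. For fixed $r$ and $p$, both $|W|^2$ and $|X|^2$ are affine functions of the cosine of the angle between $u$ and $Q$. So it is enough to check \eqref{key} when the cosine is $\pm1$. If it is $1$, monotonicity of $m$ and \eqref{resp} give
\[
|X|=|r\,m(r)-p\,m(p)|\ge m(p)|r-p|\ge q|W| .
\]
If it is $-1$, then
\[
q|W|=q(r+p)\le qx+q^2\le\beta(x^2+q^2)=\beta|X| .
\]

Next, for any vectors $v,w$,
\[
J(v)-J(w)=\frac{m(|v|)+m(|w|)}2(v-w)+\frac{m(|v|)-m(|w|)}2(v+w).
\]
The last term has a nonnegative scalar product with $v-w$. Therefore
\begin{equation}\label{mono}
(J(v)-J(w),v-w)\ge\frac{m(|v|)+m(|w|)}2|v-w|^2\ge\frac12|v-w|^3 .
\end{equation}
Since $\Gamma=\int_0^1(J(Q+sW)-J(Q),W)\,ds$, we obtain $|W|^3/6\le\Gamma\le|X||W|$. By \eqref{mono} and \eqref{resp} we also have $2|X|\ge|W|^2$ and $2|X|\ge(q+\kappa/3)|W|$. This proves \eqref{gap}.
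\end{proof}

\begin{thm}\label{t:lyap}
Every solution of the truncated system satisfies $\dot F\le-cZ$. Moreover, for all $t>0$,
\begin{gather}
F(t)+\int_t^\infty Z\,d\tau\le Ct^{-3}e^{-c|f|^{1/2}t},\label{Fdecay}\\
|a(t)-\hat a^{\nu,N}|\le Ct^{-1}e^{-c|f|^{1/2}t}.\label{adecay}
\end{gather}
\end{thm}

\begin{proof}
From the first formula for $\Gamma_j$ and the symmetry of $B_j$,
\[
\nabla_{u_j}\Gamma_j=X_j,\qquad \nabla_{u_j}\Gamma_{j+1}=2S_j(Q_{j+1}-u_{j+1})u_j=-2Y_j .
\]
Thus $\nabla_{u_j}F=2^{-j}(X_j-Y_j)$, and \eqref{XY} gives the identity
\[
\dot F=-\omega_0\sum_{j=0}^N\theta^j\big(|X_j|^2-|Y_j|^2\big).
\]
By \eqref{sph} and \eqref{key}, $|Y_j|\le r_j|W_{j+1}|\le\beta|X_{j+1}|$ for $j<N$. Hence
\[
\dot F\le-\omega_0(1-\beta^2/\theta)Z .
\]
The constant is positive, since $\beta^2<1.46$ and $\theta>1.58$.

We now bound $F$ in terms of $Z$. As $|X_j|^2\le Z$, \eqref{gap} gives $\Gamma_j\le CZ^{3/4}$, and so $F\le CZ^{3/4}$. Also
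\[
r_{j-1}^2\le|J_j(u_j)|+|X_j|\le(r_j+\kappa_j/2)^2+|X_j|,
\]
so that $r_{j-1}\le r_j+\kappa_j/2+\theta^{-j/4}Z^{1/4}$. Summing over the indices below $j$, we find
\[
|g|^{1/2}\le r_{j-1}+2\kappa_j+CZ^{1/4}.
\]
We multiply this by $\Gamma_j$ and use \eqref{gap} to get $|g|^{1/2}\Gamma_j\le CZ$. Altogether,
\[
\dot F\le-cZ\le-c'\big(F^{4/3}+|f|^{1/2}F\big).
\]
The first term on the right yields $F(t/2)\le Ct^{-3}$, whatever the initial data. The second yields exponential decay on $[t/2,t]$. Together with $\int_t^\infty Z\le CF(t)$, this proves \eqref{Fdecay}.

It remains to estimate the distance to the fixed point. For $v\ne0$ the derivative of $J_j$ at $v$ is symmetric and at least $m_j(|v|)$. So for $j\ge1$ and $u_{j-1}\neq0$, the map $u_{j-1}\mapsto Q_j$ has a derivative of norm at most $2r_{j-1}/m_j(|Q_j|)\le2$. This map is continuous at $0$, hence $2$-Lipschitz. Using also $|Q_j|\le r_{j-1}$, we have
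\begin{equation}\label{chain}
|u_j-\hat u_j|\le\sum_{n\le j}2^{j-n}|W_n|,\qquad r_j\le|g|^{1/2}+\sum_{n\le j}|W_n| .
\end{equation}
By \eqref{gap}, $|W_n|\le C2^{n/3}F^{1/3}$. Hence
\[
|u_j-\hat u_j|^2\le|u_j-\hat u_j|\,(r_j+|g|^{1/2})\le C2^{4j/3}F^{1/3}\big(F^{1/3}+|f|^{1/2}\big).
\]
We divide by $\omega_j=2^{5j/3}\omega_0$ and sum over $j$. Then \eqref{Fdecay} gives \eqref{adecay}, with a smaller $c$.
\end{proof}

\begin{lem}\label{l:serrin}
Let $\nu>0$ and $\|a^0\|_1<\infty$. For each $T$, the truncated solutions whose data are the projections of $a^0$ have $\int_0^T\sum_j16^j|a_j|^4\,dt$ bounded uniformly in $N$.
\end{lem}

\begin{proof}
The numbers $r_j(0)$ are bounded, and
\[
\Gamma_j\le|X_j||W_j|\le(r_j^2+\kappa_jr_j+r_{j-1}^2)(r_j+r_{j-1}).
\]
So $F(0)$ is bounded uniformly in $N$, and therefore so are $\sup_tF$ and $\int_0^\infty Z$. By \eqref{chain}, \eqref{gap} and Young's convolution inequality,
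\[
\kappa_0^3\sum_j(r_j/\kappa_j)^3=\sum_j2^{-j}r_j^3\le C\big(|g|^{3/2}+F\big).
\]
Hence there is an $n_0$, independent of $N$ and $t$, such that at each time at most $n_0$ indices have $r_j>\kappa_j/9$. By \eqref{resp},
\[
r_j^2+\tfrac13\kappa_jr_j\le|J_j(u_j)|\le r_{j-1}^2+|X_j| ,
\]
and for all other indices the left side is at least $4r_j^2$. Iterating, we get
\[
r_j^2\le4^{n_0}\Big(4^{-j}|g|+\sum_{n\le j}4^{n-j}|X_n|\Big).
\]
Since $\theta^{1/2}<4$, it follows that $\sum_j\theta^jr_j^4\le C16^{n_0}(|g|^2+Z)$. Finally, $\theta^jr_j^4=\omega_0^2\,16^j|a_j|^4$.
\end{proof}

\section{Global attractor}\label{s:attr}

For each $\nu>0$ we use \eqref{fp} to fix a sequence $N\to\infty$ along which $\hat a^{\nu,N}$ converges in $H$. The limit $\hat a^\nu$ is a stationary Leray--Hopf solution. By \eqref{fp} again, $\hat a^\nu$ converges in $H$ as $\nu\to0$ to an inviscid fixed point $\hat a^0$ with
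\[
|\hat a^0_j|=2^{5/12}|f|^{1/2}\,2^{-5j/6}.
\]
For \eqref{complex} with $f_0>0$, this is the fixed point of \cite{CFP1,CFP2}.

\begin{thm}\label{t:attr}
Consider a spherical model. Let $a$ be a Leray--Hopf solution if $\nu>0$, or a vanishing viscosity solution if $\nu=0$. Then
\begin{equation}\label{attr}
|a(t)-\hat a^\nu|\le Ct^{-1}e^{-c|f|^{1/2}t},\qquad t>0 .
\end{equation}
Thus $\{\hat a^\nu\}$ is the global attractor in the norm of $H$, and it attracts all of $H$ uniformly. For $\nu>0$ the mean dissipation rate exists, and
\begin{equation}\label{zeroth}
\Big|\lim_{T\to\infty}\frac1T\int_0^TD\,dt-2^{5/12}|f|^{3/2}\Big|\le C\nu|f| .
\end{equation}
\end{thm}

\begin{proof}
Let $\nu>0$. For almost every $s>0$ we have $\|a(s)\|_1<\infty$, and $a(s+\cdot)$ is a Leray--Hopf solution. Apply Theorem~\ref{t:exist} to the datum $a(s)$, along the sequence of orders $N$ fixed above, and call the limit $b$. By Lemma~\ref{l:serrin} and Fatou's lemma, $b$ satisfies the hypothesis of Lemma~\ref{l:ws}. Hence $b=a(s+\cdot)$. We pass to the limit in \eqref{adecay} and then let $s\to0$ to obtain \eqref{attr}. The case $\nu=0$ follows by letting $\nu\to0$.

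The same argument shows that $\sup_j2^j|a_j|\in L^4_{\rm loc}((0,\infty))$ for $\nu>0$. So $P_j\to0$ in $L^1_{\rm loc}((0,\infty))$, and \eqref{bal} gives the energy equality for positive times. The mean dissipation rate is therefore $(f,\hat a^\nu)=|g||\hat u_0|$. Now \eqref{zeroth} follows from \eqref{fp}, since $|g|^{3/2}=2^{5/12}|f|^{3/2}$.
\end{proof}

For $\nu=0$ the energy inequality cannot replace the vanishing viscosity condition. Indeed, for \eqref{complex} with $g=1$, every $u_0$ on the unit circle generates a fixed point through $u_1=u_0$ and $u_{j+1}=u_{j-1}^2u_j$. All those with $\operatorname{Re}u_0\ge0$ satisfy the energy inequality. The theorem shows that viscosity selects $u_0=1$.

\begin{thm}\label{t:inst}
Let $a$ be a vanishing viscosity solution of a spherical model. There are functions $\epsilon(t)\ge0$ and $h(t)\ge0$, with
\[
\int_t^\infty h^2\,d\tau\le Ct^{-3}e^{-c|f|^{1/2}t},
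\]
such that for almost every $t>0$ and all $j\geq0$,
\begin{equation}\label{inst}
\Big|\lambda^{2j/3}|a_j(t)|^2-2^{5/9}\epsilon(t)^{2/3}\Big|\le C2^{-j/3}h(t),
\end{equation}
and $\big|\epsilon(t)^{2/3}-2^{5/18}|f|\big|\le Ch(t)$. Moreover, for all $0<s<t$,
\begin{equation}\label{anom}
|a(t)|^2+2\int_s^t\epsilon\,d\tau=|a(s)|^2+2\int_s^t(f,a)\,d\tau .
\end{equation}
\end{thm}

\begin{proof}
Let $X_j^0=r_ju_j-B_{j-1}(u_{j-1})$. For truncated solutions, \eqref{resp} gives $|X_j^0|\le|X_j|+\kappa_jr_j$. So \eqref{Fdecay} bounds
\[
\int_t^\infty\sum_j\theta^j\big(|X_j^0|-\kappa_jr_j\big)_+^2\,d\tau .
\]
By Fatou's lemma and the preceding proof, this bound passes to Leray--Hopf solutions and then to the limit $\nu\to0$. Thus $h^2=\sum_j\theta^j|X_j^0|^2$ has the stated integrability.

When $h(t)<\infty$ we have $|r_j^2-r_{j-1}^2|\le|X_j^0|\le2^{-j/3}h$. So $r_j$ converges to a limit $r_\infty$, and $|r_j^2-r_\infty^2|\le C2^{-j/3}h$ for $j\ge-1$. With $\epsilon=r_\infty^3$, these are the two pointwise estimates. Finally,
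\[
P_{j-1}=r_j^3-(X_j^0,u_j)\to\epsilon,\qquad |P_{j-1}|\le C(|g|+h)^{3/2}.
\]
Dominated convergence in \eqref{bal} gives \eqref{anom}.
\end{proof}

For complex amplitudes, some lower bound on $\lambda$ is necessary.

\begin{thm}\label{t:fail}
Let $1<\lambda<2$. Every vanishing viscosity solution of \eqref{complex} conserves $\mathcal H$. Consequently, no bounded subset of $H$ attracts all such solutions.
\end{thm}

\begin{proof}
The series \eqref{ham} converges uniformly on bounded subsets of $H$. On such sets $\mathcal H$ is therefore bounded, and continuous under componentwise convergence. Let $\mathcal H_n$ be the part of \eqref{ham} with $j\le n$, and let $a$ be a Leray--Hopf solution. By the Hamiltonian structure, the inviscid part of $\dot a_j$ contributes nothing to $\dot{\mathcal H}_n$ when $j<n$. Hence
\[
|\dot{\mathcal H}_n|\le(\lambda^2/2)^n|a_{n-1}|^2|a|^2+\nu|f||a|+C\nu|a|\sum_j(\lambda/2)^j4^j|a_j|^2 .
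\]
The time integral of the first term tends to $0$ as $n\to\infty$, since $\|a\|_1\in L^2_{\rm loc}$. For any $l$, the last term is at most $C\nu4^l|a|^3+C(\lambda/2)^l|a|D$. We integrate in time and use \eqref{ei}. Letting $\nu\to0$ and then $l\to\infty$ shows that $\mathcal H$ is conserved. The last assertion holds because $\mathcal H$ is unbounded on $H$.
\end{proof}

\section{General couplings}\label{s:gen}

We turn to coercive models. Here we have no Lyapunov function, and we estimate solutions without identifying their limiting behavior. Assume $\lambda\ge2^{36}$ and put
\[
\zeta_j=\sum_{l\ge0}\lambda^{-|l-j|/36}r_l,\qquad z_j=\sum_{l\ge-1}2^{-|l-j|}r_l ,
\]
so that $\zeta_j\le z_j$. We call a weak solution \emph{regular} if $\sum_jr_j^3\in L^1_{\rm loc}([0,\infty))$ and, when $\nu>0$, it is a Leray--Hopf solution. Since $r_j^3\le|a|\gamma^j|a_j|^2$ for $j\ge0$, every Leray--Hopf solution of a coercive model is regular.

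\begin{lem}\label{l:flux}
We have $|\rho_j|\le K\lambda^{-1/6}\zeta_j^2$ and $|\pi_j|\le K\lambda^{-1/6}\zeta_j^3$. A regular solution satisfies \eqref{ei} with equality for all $s\le t$, and
\begin{equation}\label{tail}
\frac12\ddt|a_{\ge j+1}|^2=P_j+\pi_j-D_{j+1}.
\end{equation}
\end{lem}

\begin{proof}
For a triple $(n,l,m)$ let $d=n+l+m-3\min(n,l,m)$. By \eqref{R}, the quantity $(\omega_n\omega_l\omega_m)^{-1/2}\|R_{nlm}\|$ is at most $K\lambda^{(1-d)/3}$ if $d\ge2$, and at most $K\lambda^{-(2+d)/3}$ if $d\le1$. In both cases it is at most $K\lambda^{-1/6-d/12}$. If $j$ lies between the smallest and the largest of $n,l,m$, then each of them is within distance $d$ of $j$. Taking $n=j$ gives the bound on $\rho_j$. In $\pi_j$ the terms with $n,l,m\le j$ cancel by energy conservation. The other terms have $n\le j<\max(l,m)$, and the bound on $\pi_j$ follows.

For a regular solution, $|P_j|+|\pi_j|\le Cz_j^3\to0$ in $L^1_{\rm loc}$. So \eqref{bal} gives the energy equality. Subtracting \eqref{bal} from it gives \eqref{tail}.
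\end{proof}

The next lemma is the main step. We test the equation for $u_j$ against the direction in which shell $j-1$ pushes it. The reaction of shell $j+1$ then splits into two parts. The part transverse to $u_j$ carries the factor $\sigma<1$. The part along $u_j$ is a multiple of the flux $P_j$, and \eqref{tail} converts it into a time derivative and a dissipation term, up to small errors.

\begin{lem}\label{l:mor}
There is $\lambda_0=\lambda_0(\sigma,K)$ with the following property. If $\lambda\ge\lambda_0$ and $\nu|f|\le c_*|f|^{3/2}$, then every regular solution satisfies, for $0\le s<t$,
\begin{equation}\label{mor}
I:=\sup_{j\ge-1}\int_s^tr_j^3\,d\tau\le C_*\Big(|a(s)|^2+|a(t)|^2+|f|+\int_s^tD\,d\tau\Big).
\end{equation}
\end{lem}

\begin{proof}
Fix $j\ge0$ and write $u=u_j$, $r=r_j$, $q=r_{j-1}$. Let
\begin{equation}\label{y}
y=q\,\frac{B_{j-1}(u_{j-1})}{|B_{j-1}(u_{j-1})|},\qquad e=\omega_{j+1}|a_{\ge j+1}|^2=\sum_{n>j}\mu^{j+1-n}r_n^2,
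\end{equation}
with $y=0$ if $q=0$. Then $|y|=q$ and $e\le4z_j^2$. By \eqref{coer}, $(y,B_{j-1}(u_{j-1}))\ge q^3$. For $j\ge1$ the vector $y$ is a $(1+2K)$-Lipschitz function of $u_{j-1}$, and for $j=0$ it is constant. Hence \eqref{usys} gives
\begin{equation}\label{speeds}
|\dot u|\le C\omega_jz_j^2+\nu\gamma^{j+1}r,\qquad |\dot y|\le C\mu^{-1}\omega_jz_j^2+C\nu\gamma^jq .
\end{equation}

Let $0<\eta<1$ and define
\[
\Delta=r^2+\eta^2(q^2+e),\qquad G(y,u,e)=\frac{e\,(y,u)}{\Delta},\qquad M=\frac{(y,u)}{\omega_j}+\frac{G}{2\omega_{j+1}},
\]
with $G=0$ if $\Delta=0$. Direct differentiation gives
\begin{gather*}
\psi:=\partial_eG=\frac{(y,u)(r^2+\eta^2q^2)}{\Delta^2},\qquad|\psi|\le\frac1{2\eta},\\
|\nabla_uG|\le3\eta^{-2}q,\qquad|\nabla_yG|\le3\eta^{-2}r .
\end{gather*}
So $G$ is locally Lipschitz and $M(t)$ is absolutely continuous. Also $|G|\le e/(2\eta)$, and therefore
\begin{equation}\label{Mbound}
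|M|\le C_*\eta^{-1}(|a|^2+|f|).
\end{equation}
At almost every time with $q>0$, equations \eqref{usys} and \eqref{tail} give
\begin{equation}\label{Mdot}
\dot M=(y,B_{j-1}(u_{j-1}))-\big(B_j(u,y-\psi u),u_{j+1}\big)+\mathcal E,
\end{equation}
where
\begin{align*}
\mathcal E={}&(y,\rho_j)+\psi(\pi_j-D_{j+1})-\frac{\nu(y,A_ju)}{\omega_j}\\
&+\frac{(\dot y,u)}{\omega_j}+\frac{(\nabla_yG,\dot y)+(\nabla_uG,\dot u)}{2\omega_{j+1}} .
\end{align*}
By Lemma~\ref{l:flux}, \eqref{speeds} and $\mu^{-1}\le\lambda^{-1/6}$,
\[
|\mathcal E|\le C\eta^{-2}\Big(\lambda^{-1/6}z_j^3+D+\frac{\nu\gamma^{j+1}qr}{\omega_j}\Big).
\]
The last fraction is at most $\nu\gamma^{j+1}|a_{j-1}||a_j|\le\gamma^2D$ if $j\ge1$. It is at most $C_*(D+\nu|f|)$ if $j=0$.

The second term in \eqref{Mdot} vanishes if $r=0$. If $r>0$, decompose $y=y_\perp+y_\parallel$ with respect to $u$. Then $y-\psi u=y_\perp+\chi y_\parallel$, where
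\[
0\le\chi=1-\frac{r^2(r^2+\eta^2q^2)}{\Delta^2}\le1-\frac{r^4}{\Delta^2}\le\frac{2(\Delta-r^2)}{\Delta}.
\]
Since $2r(\Delta-r^2)^{1/2}\le\Delta$, we have $\chi r\le(\Delta-r^2)^{1/2}\le C\eta z_j$. By \eqref{coer},
\[
|B_j(u,y-\psi u)|\le\sigma qr+K\chi qr\le\sigma qr+C\eta z_j^2 .
\]
We have shown that
\begin{equation}\label{local}
\begin{split}
r_{j-1}^3\le\dot M+\sigma r_{j-1}r_jr_{j+1}&+C\big(\eta+\eta^{-2}\lambda^{-1/6}\big)z_j^3\\
&+C_*\eta^{-2}(D+\nu|f|).
\end{split}
\end{equation}
On the set where $q=0$ we have $M=0$, so $\dot M=0$ almost everywhere there. Thus \eqref{local} holds at almost every time.

The quantity $I$ is finite because the solution is regular. H\"older's and Minkowski's inequalities give $\int_s^tr_{j-1}r_jr_{j+1}\le I$ and $\int_s^tz_j^3\le27I$. Choose first $\eta$ and then $\lambda_0$ so that
\[
27C\big(\eta+\eta^{-2}\lambda_0^{-1/6}\big)\le(1-\sigma)/2 .
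\]
Integrate \eqref{local}, use \eqref{Mbound}, and take the supremum over $j\ge0$. This yields \eqref{mor} with the additional term $C_*\nu|f|(t-s)$ on the right. Since $I\ge|g|^{3/2}(t-s)$, that term can be absorbed when $c_*$ is small.
\end{proof}

When $f\ne0$, we write $\avg{\cdot}$ for the average over any time interval $[s,s+T]$ with $s\ge|f|^{-1/2}$ and $T\ge T_*|f|^{-1/2}$. Here $T_*$ is a large constant depending only on $\sigma,K,\lambda,\gamma$. The symbol $\asymp$ means that the ratio of the two sides lies between $c_*$ and $C_*$.

\begin{thm}\label{t:main}
Consider a coercive model with $\lambda\ge\lambda_0$, and suppose that $f=0$ or $\nu\le c_*|f|^{1/2}$. Every regular solution, and in particular every Leray--Hopf solution, satisfies
\begin{equation}\label{ball}
|a(t)|\le C_*\big(t^{-1}+|f|^{1/2}\big),\qquad t>0 .
\end{equation}
If $f\ne0$, then
\begin{equation}\label{law}
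\avg{D}\asymp\avg{(f,a)}\asymp\avg{|a|^2}^{3/2}\asymp|f|^{3/2},
\end{equation}
and
\begin{align}
\lambda^j\avg{|a_{\ge j}|^3}&\le C_*|f|^{3/2}&&\text{for all }j,\label{up}\\
\lambda^j\avg{|a_{\ge j}|^3}&\ge c_*|f|^{3/2}&&\text{whenever }\nu\gamma^j\lambda^{-2j/3}\le c_*|f|^{1/2}.\label{low}
\end{align}
\end{thm}

\begin{proof}
Consider first an arbitrary interval $[s,t]$, of length $T$. Minkowski's inequality gives
\begin{equation}\label{mink}
\int_s^t|a_{\ge j}|^3\,d\tau\le C_*\lambda^{-j}I .
\end{equation}
In particular $\int_s^t|(f,a)|\le C_*|f|T^{2/3}I^{1/3}$. We insert the energy equality in \eqref{mor} and apply Young's inequality to get
\begin{equation}\label{Ibound}
I\le C_*\big(|a(s)|^2+|f|+|f|^{3/2}T\big).
\end{equation}

The energy equality also implies $|a(t)|\le|a(\tau)|+|f|T$ for $\tau\in[s,t]$. Suppose $|f|T^2\le1$. Then \eqref{mink} and \eqref{Ibound} give
\[
|a(t)|\le C_*|a(s)|^{2/3}T^{-1/3}+C_*T^{-1}\le\tfrac14|a(s)|+C_*T^{-1}.
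\]
Take $s=T=t/2$. The function $\phi(t)=t|a(t)|$ is bounded near $0$ and satisfies $\phi(t)\le\frac12\phi(t/2)+C_*$ when $|f|t^2\le4$. By iteration $\phi\le2C_*$ on this range. Time translates of a regular solution are regular, so \eqref{ball} follows for all $t$.

Now let $f\neq0$ and let $[s,t]$ be an averaging interval. On it $|a|^2\le C_*|f|$. By \eqref{mor} with $j=-1$,
\[
|g|^{3/2}\le C_*\big(|f|/T+\avg{D}\big).
\]
By the energy equality, $|\avg{D}-\avg{(f,a)}|\le C_*|f|/T$. Also
\[
\avg{(f,a)}\le|f|\avg{|a|^2}^{1/2}\le C_*|f|^{3/2}.
\]
For $T_*$ large these inequalities give \eqref{law}. By \eqref{Ibound},
\begin{equation}\label{rup}
\avg{r_l^3}\le C_*|f|^{3/2},\qquad l\ge-1,
\end{equation}
and \eqref{mink} gives \eqref{up}.

To prove \eqref{low}, average \eqref{bal} with $n$ in place of $j$. By \eqref{rup}, the viscous term is at most $C_*\nu\gamma^n\mu^{-n}|f|$. So if $T_*$ is large and $\nu\gamma^n\mu^{-n}\le c_*|f|^{1/2}$, then
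\[
C\avg{z_n^3}\ge\avg{P_n+\pi_n}\ge\tfrac12\avg{(f,a)}\ge c_*|f|^{3/2}.
\]
By \eqref{rup}, the terms of $z_n$ with $|l-n|>n_1$ contribute at most $C_*2^{-n_1}|f|^{1/2}$ to $\avg{z_n^3}^{1/3}$. Fix a constant $n_1$ so large that this is less than half of the lower bound for $\avg{z_n^3}^{1/3}$, and take $n=j+n_1$. Then some $l\in[j,j+2n_1]$ has $\avg{r_l^3}\ge c_*|f|^{3/2}$. Since $|a_{\ge j}|\ge\omega_l^{-1/2}r_l$, we obtain \eqref{low} after decreasing $c_*$.
\end{proof}

\begin{cor}\label{c:blow}
Let $a$ be a weak solution of a coercive model with $\nu=0$ and $\lambda\ge\lambda_0$. Unless $f=0$ and $a\equiv0$, there is a finite $T$ such that $\int_0^T\sum_j\lambda^j|a_j|^3\,dt=\infty$.
\end{cor}

\begin{proof}
Otherwise $a$ is regular. If $f\ne0$, then \eqref{law} contradicts $D=0$. If $f=0$, the energy is constant, and it tends to zero by \eqref{ball}.
\end{proof}

Finally we pass to the inviscid limit, where we can also bound second moments from below.

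\begin{thm}\label{t:inviscid}
There is $L=L(K)$ such that, after increasing $\lambda_0(\sigma,K)$, the following holds for coercive models with $\lambda\ge\lambda_0$. Vanishing viscosity solutions exist for all initial data in $H$. They are weak solutions with $\nu=0$ and satisfy \eqref{ball}. If $f\ne0$, then for every $j$,
\begin{equation}\label{invlaw}
\avg{(f,a)}\asymp\lambda^j\avg{|a_{\ge j}|^3}\asymp|f|^{3/2},
\end{equation}
and
\begin{equation}\label{second}
\sup_j\lambda^{2j/3}\avg{|a_j|^2}\le C_*|f|,\qquad\sum_jL^j\lambda^{2j/3}\avg{|a_j|^2}=\infty .
\end{equation}
\end{thm}

\begin{proof}
By \eqref{Ibound} with $s=0$, the sum $\sum_{l\ge n}|a_l|$ is $O(\lambda^{-n/3})$ in $L^3_{\rm loc}$, uniformly for small $\nu$ and bounded data. So each $\dot a_j$ is bounded in $L^{3/2}_{\rm loc}$, which gives convergent subsequences. Moreover, componentwise convergence implies convergence of each $R_j(a)$ in $L^{3/2}_{\rm loc}$ and of $a$ in $L^3_{\rm loc}(H)$. Hence the limits are weak solutions and inherit \eqref{ball}, \eqref{invlaw} and \eqref{rup}. The last of these gives the first part of \eqref{second}.

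For the second part we use the notation \eqref{y}. Put $\varphi_j=(y,u)/(q^2+r^2)^{1/2}$. Then $|\varphi_j|\le r$, and the gradients of $\varphi_j$ in $u$ and in $y$ have norm at most $1$. For $q>0$,
\[
(\nabla_u\varphi_j,B_{j-1}(u_{j-1}))\ge\frac{q^5}{(q^2+r^2)^{3/2}}\ge\frac{q^2-r^2}3 .
\]
Therefore, at almost every time,
\begin{equation}\label{phi}
\frac{\dot\varphi_j}{\omega_j}\ge\frac13r_{j-1}^2-C(r_j^2+r_{j+1}^2)-C\lambda^{-1/6}\big(r_{j-2}^2+r_{j-1}^2+\zeta_{j-1}^2+\zeta_j^2\big),
\end{equation}
where $r_{-2}=\zeta_{-1}=0$. Let $\Sigma=\sum_{j\ge0}L^jr_{j-1}^2$ and suppose $\avg{\Sigma}<\infty$. If $\lambda^{1/36}\ge2L^{1/2}$, Young's convolution inequality gives $\sum_jL^j(\zeta_{j-1}^2+\zeta_j^2)\le C\Sigma$. So the right sides of \eqref{phi}, summed with weights $L^j$, add up to at least
\[
\big(\tfrac13-CL^{-1}-CL\lambda^{-1/6}\big)\Sigma\ge\tfrac14\Sigma\ge\tfrac14|g|,
\]
once $L$ and then $\lambda_0$ are large. On the other hand, $\sum_jL^j|\varphi_j|/\omega_j\le C_*|a|$, because $L\le\lambda^{1/18}$. Integrating over the averaging interval and using \eqref{ball}, we find $|f|T\le C_*|f|^{1/2}$. This is false when $T_*$ is large.
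\end{proof}

\section{Onsager's conjecture and Kolmogorov's $5/3$ law}

In Onsager's picture \cite{Ons}, ideal turbulence has one third of a derivative and dissipates energy without viscosity. In Kolmogorov's theory \cite{K}, the energy spectrum is $c_0\epsilon^{2/3}k^{-5/3}$ up to the wave number $(\epsilon/\nu^3)^{1/4}$. To compare, we identify the wave number of the $j$th shell with its coupling strength $k_j=\lambda^j$, and we put $E(k_j)=|a_j|^2/k_j$.

For the Hamiltonian model \eqref{complex} with $\lambda=2^{5/2}$, Theorem~\ref{t:inst} states that
\[
E(k_j,t)=\big(2^{5/9}\epsilon(t)^{2/3}+o(1)\big)k_j^{-5/3},\qquad j\to\infty,
\]
for every vanishing viscosity solution and almost every $t>0$. No averaging is involved, and the constant is independent of the force and the data.

To apply Section~\ref{s:gen} in the phase space of \eqref{NS}, let $H$ be the space of real divergence-free $L^2$ vector fields on $\mathbb T^3$ with mean zero. Let $H_j$ consist of the fields with frequencies $\lambda^j\le|k|<\lambda^{j+1}$. Its dimension $N_j$ is comparable to $\lambda^{3j+3}$. Take $A_j=-\Delta$ and $\gamma=\lambda^2$. In the spirit of Kraichnan's random coupling models \cite{Kr}, we choose the interaction coefficients at random, once and for all:
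\begin{equation}\label{randomB}
B_j(u,v)=\tfrac65N_{j+1}^{-1/2}\,\mathcal G_jT_j(u,v).
\end{equation}
Here $T_j$ is given by \eqref{T}. The linear map $\mathcal G_j$ takes traceless symmetric operators on $H_j$ to $H_{j+1}$, and its entries in orthonormal bases are independent standard Gaussians. Each $S_j(w)$ is a multiple of $\mathcal G_j^*w$, which is traceless. So for $R=0$ the system \eqref{sys} is an equation
\[
\partial_tv=\mathcal N(v,v)+\nu\Delta v+f
\]
whose nonlinearity conserves energy and preserves phase volume.

\begin{thm}\label{t:random}
Let $\lambda$ exceed a sufficiently large absolute constant. With probability at least $1-Ce^{-c\lambda^3}$, where $c,C$ are absolute, the couplings \eqref{randomB} satisfy \eqref{coer} with $\sigma=9/10$ and $K=2$. On this event the conclusions of Theorems \ref{t:main} and \ref{t:inviscid} and Corollary~\ref{c:blow} hold simultaneously for all $f\in H_0$ and all energy-conserving $R$ that satisfy \eqref{R} with $K=2$.
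\end{thm}

\begin{proof}
We use the matrix deviation inequality \cite{LMPV}. It states that if $\mathcal G$ is a standard Gaussian matrix with $m$ rows and $\mathcal T$ is a subset of the unit ball, then with probability at least $1-2e^{-x^2}$,
\[
\sup_{\xi\in\mathcal T}\big||\mathcal G\xi|-\sqrt m\,|\xi|\big|\le C\Big(\mathbb E\sup_{\xi\in\mathcal T}|(\Xi,\xi)|+x\Big),
\]
where $\Xi$ is a standard Gaussian vector. Take $\mathcal T=\{T_j(u,v):|u|=|v|=1\}$. Then $\Xi$ is a Gaussian traceless symmetric matrix of size $N_j$. The supremum on the right is its operator norm, whose mean is at most $CN_j^{1/2}$. With $x=N_j^{1/2}$ we get, for all unit vectors $u$ and $v$,
\[
\big||B_j(u,v)|-\tfrac65|T_j(u,v)|\big|\le C(N_j/N_{j+1})^{1/2}\le C\lambda^{-3/2}.
\]
This holds for all $j$ outside an event of probability at most $2\sum_je^{-N_j}$. Since $\frac65>1$ and $\frac6{5\sqrt2}<\frac9{10}$, the claim follows from \eqref{Tnorm}.
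\end{proof}

For this equation write $\bar\epsilon=\nu\avg{\|\nabla v\|_{L^2}^2}$. For every nonzero $f\in H_0$, every small $\nu$ and every Leray--Hopf solution, we have proved
\[
\bar\epsilon\asymp\avg{\|v\|_{L^2}^2}^{3/2}\asymp|f|^{3/2},\qquad
\avg{\|v_{\ge j}\|_{L^2}^3}\asymp\frac{\bar\epsilon}{k_j}\quad\text{for }k_j\le c_*\Big(\frac{\bar\epsilon}{\nu^3}\Big)^{1/4}.
\]
These are the zeroth law and Kolmogorov's third-order scaling, down to the Kolmogorov length. In the inviscid limit the energy stays bounded while the force does work at a positive rate, so the dissipation is anomalous. By \eqref{second}, the mean square of the $H^s$ norm of an inviscid limit is finite for $s<1/3$ and infinite for $s\ge1/3+C/\log\lambda$. This is the $5/3$ law up to a correction of order $1/\log\lambda$ in the exponent.

We do not know whether this correction is actually present, and we have not identified the attractor of a general coercive model. Our hypotheses also require wide shells and weak interactions inside a single shell, and they are not satisfied by the Euler nonlinearity. What the results show is that energy conservation, reversibility and preservation of phase volume are compatible with Kolmogorov's laws for every solution, and that the zeroth law and the third-order scaling can persist under all small energy-conserving changes of the nonlinearity.

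\begin{thebibliography}{99}

\bibitem{BFM1} D. Barbato, F. Flandoli and F. Morandin, \emph{A theorem of uniqueness for an inviscid dyadic model}, C. R. Math. Acad. Sci. Paris 348 (2010), 525--528.

\bibitem{BFM2} D. Barbato, F. Flandoli and F. Morandin, \emph{Energy dissipation and self-similar solutions for an unforced inviscid dyadic model}, Trans. Amer. Math. Soc. 363 (2011), 1925--1946.

\bibitem{BM} D. Barbato and F. Morandin, \emph{Positive and non-positive solutions for an inviscid dyadic model: well-posedness and regularity}, NoDEA 20 (2013), 1105--1123.

\bibitem{BMR} D. Barbato, F. Morandin and M. Romito, \emph{Smooth solutions for the dyadic model}, Nonlinearity 24 (2011), 3083--3097.

\bibitem{BK} A. Boritchev and S. Kuksin, \emph{One-dimensional turbulence and the stochastic Burgers equation}, Amer. Math. Soc., 2021.

\bibitem{BrM} R. K. Brayton and J. K. Moser, \emph{A theory of nonlinear networks. I}, Quart. Appl. Math. 22 (1964), 1--33.

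\bibitem{BD} E. Bru\`e and C. De Lellis, \emph{Anomalous dissipation for the forced 3D Navier--Stokes equations}, Comm. Math. Phys. 400 (2023), 1507--1533.

\bibitem{CDF} A. Cheskidov, M. Dai and S. Friedlander, \emph{Dyadic models for fluid equations: a survey}, J. Math. Fluid Mech. 25 (2023), no. 62.

\bibitem{CF} A. Cheskidov and S. Friedlander, \emph{The vanishing viscosity limit for a dyadic model}, Phys. D 238 (2009), 783--787.

\bibitem{CFP1} A. Cheskidov, S. Friedlander and N. Pavlovi\'c, \emph{Inviscid dyadic model of turbulence: the fixed point and Onsager's conjecture}, J. Math. Phys. 48 (2007), 065503.

\bibitem{CFP2} A. Cheskidov, S. Friedlander and N. Pavlovi\'c, \emph{An inviscid dyadic model of turbulence: the global attractor}, Discrete Contin. Dyn. Syst. 26 (2010), 781--794; arXiv:math/0610815.

\bibitem{CZ} A. Cheskidov and K. Zaya, \emph{Regularizing effect of the forward energy cascade in the inviscid dyadic model}, Proc. Amer. Math. Soc. 144 (2016), 73--85.

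\bibitem{CLT} P. Constantin, B. Levant and E. S. Titi, \emph{Regularity of inviscid shell models of turbulence}, Phys. Rev. E 75 (2007), 016304.

\bibitem{DN} V. N. Desnyansky and E. A. Novikov, \emph{The evolution of turbulence spectra to the similarity regime}, Izv. Akad. Nauk SSSR Fiz. Atmos. Okeana 10 (1974), 127--136.

\bibitem{FKV} G. Falkovich, Y. Kadish and N. Vladimirova, \emph{Multi-mode correlations and the entropy of turbulence in shell models}, arXiv:2209.05816.

\bibitem{FGV} S. Friedlander, N. Glatt-Holtz and V. Vicol, \emph{Inviscid limits for a stochastically forced shell model of turbulent flow}, Ann. Inst. H. Poincar\'e Probab. Statist. 52 (2016), 1217--1247.

\bibitem{JL} I.-J. Jeong and D. Li, \emph{A blow-up result for dyadic models of the Euler equations}, Comm. Math. Phys. 337 (2015), 1027--1034.

\bibitem{KP} N. H. Katz and N. Pavlovi\'c, \emph{Finite time blow-up for a dyadic model of the Euler equations}, Trans. Amer. Math. Soc. 357 (2005), 695--708.

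\bibitem{Kim} T. Kim, \emph{Finite-time blowup in the inviscid GOY and Sabra models}, arXiv:2611.32870.

\bibitem{K} A. N. Kolmogorov, \emph{The local structure of turbulence in incompressible viscous fluid for very large Reynolds numbers}, Dokl. Akad. Nauk SSSR 30 (1941), 301--305.

\bibitem{Kr} R. H. Kraichnan, \emph{Dynamics of nonlinear stochastic systems}, J. Math. Phys. 2 (1961), 124--148.

\bibitem{Lee} T. D. Lee, \emph{On some statistical properties of hydrodynamical and magneto-hydrodynamical fields}, Quart. Appl. Math. 10 (1952), 69--74.

\bibitem{LMPV} C. Liaw, A. Mehrabian, Y. Plan and R. Vershynin, \emph{A simple tool for bounding the deviation of random matrices on geometric sets}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2169, Springer, 2017, 277--299.

\bibitem{MSV} J. C. Mattingly, T. Suidan and E. Vanden-Eijnden, \emph{Simple systems with anomalous dissipation and energy cascade}, Comm. Math. Phys. 276 (2007), 189--220.

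\bibitem{Ons} L. Onsager, \emph{Statistical hydrodynamics}, Nuovo Cimento 6, Suppl. 2 (1949), 279--287.

\bibitem{Z} Z. Zhang, \emph{Sharp regularity thresholds for viscous Katz--Pavlovi\'c dyadic models}, arXiv:2609.21312.

\end{thebibliography}

\end{document}
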